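\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,graphicx}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ttbar}{\ensuremath{t\bar t}}
\newcommand{\sh}{\hat s}
\newcommand{\iab}{\ensuremath{\mathrm{ab}^{-1}}}
\newcommand{\ALR}{\mathcal{A}}

\title{Prospects for a global measurement of top-quark electroweak couplings
at a single $e^+e^-$ beam energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
SMEFT projections for $e^+e^-\to\ttbar$ rely on two beam energies to separate
the $Z\ttbar$ couplings from $e^+e^-\ttbar$ contact interactions. In this work
we show that one energy suffices when events with initial-state radiation are
resolved, and we construct eight observables that determine all eight CP-even
coefficients. Results are derived at tree level, with leading-logarithmic
radiation and statistical uncertainties. For the ILC at 500~GeV, where this fit
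has so far been singular, the marginalised uncertainties are below
0.6~TeV$^{-2}$ for the vector two-fermion operators and about 0.01~TeV$^{-2}$
for the four-fermion ones. For the Linear Collider Facility at 550~GeV they are
about 0.3 and 0.005~TeV$^{-2}$. This is a factor 2.2 to 2.7 below the best
precision that any $\ttbar$ observables can reach if that run and the planned
350~GeV run are treated as monochromatic.
\end{abstract}

\section{Introduction}

Top-quark pair production at an electron-positron collider is the most direct
probe of the neutral electroweak interactions of the top quark. In the Standard
Model Effective Field Theory (SMEFT) it depends, at linear order, on eight
CP-even Wilson coefficients. The marginalised bounds on these coefficients are
a common benchmark for collider projects and their operating scenarios.

The projections in use are built on the statistically optimal observables of
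Ref.~\cite{Durieux:2018tev}. They enter the Snowmass fit of
Ref.~\cite{Snowmass} and its update in Ref.~\cite{Cornet}.
Refs.~\cite{Durieux:2018tev,Snowmass} conclude that two- and four-fermion
operators can only be separated with two runs at different energies.
Accordingly, the $\ttbar$ input of Ref.~\cite{Snowmass} for the 500~GeV stage
of the ILC contains four of the eight coefficients. The issue is relevant to
the Linear Collider Facility (LCF)~\cite{Peskin,Armadillo}. In its 550~GeV
scenario, the only other $\ttbar$ data are 0.2~\iab{} collected at 350~GeV.

Initial-state radiation (ISR) gives access to energies below the nominal one.
This radiative return is a well-known tool~\cite{Karliner}. In top-quark
physics it has been studied for the mass measurement~\cite{Boronat} and for
pair production at CLIC~\cite{CLICtop}. The work closest to ours is the recent
FCC-ee analysis of Ref.~\cite{DePiccoli}, which suggests that ISR could resolve
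the degeneracy between two- and four-fermion operators. That reference warns
that statistics could be limiting and leaves the assessment to future work.

In this paper, we turn that suggestion into a measurement strategy and a set of
bounds. We find all the blind directions of the process, for a known and for an
unknown energy spectrum. We then construct explicit estimators for the eight
coefficients and evaluate their covariance for the ILC and the LCF. Finally, we
derive a limit on the precision of any monochromatic analysis of the LCF
programme, and show that the estimators go beyond it. The calculation is
analytic up to one-dimensional integrals and involves no simulation. The gain
concerns programmes with one energy well above threshold. We do not improve the
bounds of programmes that include a run at 1~TeV or more.

\section{SMEFT basis}

We follow the conventions of Refs.~\cite{Snowmass,TopWG} and keep terms of order
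$\Lambda^{-2}$. The fit includes the two-fermion coefficients
$C_{\varphi Q}^-$, $C_{\varphi t}$, $C_{tW}$, $C_{tZ}$ and the four-fermion
coefficients
\begin{equation}
(C_{LL},\,C_{LR},\,C_{RL},\,C_{RR})\equiv(C_{lQ}^-,\,C_{lt},\,C_{eQ},\,C_{et}),
\end{equation}
labelled by the chiralities of the electron and of the top quark. All are real.
Numerical values are given for $\Lambda=1$~TeV. We work at tree level with
on-shell top quarks, and neglect the electron mass and the $Z$ width in the
hard process.

Let $\sh$ be the squared invariant mass of the pair and let $h=L,R=-1,+1$ be the
electron helicity. The electron current couples, with strength $e^2/\sh$, to
the vertex
$\gamma^\mu(V_h+A_h\gamma_5)+D_h\,i\sigma^{\mu\nu}q_\nu/2m_t$, where
\begin{align}
V_h\pm A_h&=-\frac23+g_h\,\kappa(\sh)\,\big(g^t_{R,L}+\delta g_{R,L}\big)
            +\frac{\sh}{e^2\Lambda^2}\,C_{hR,hL},\label{eq:VA}\\
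D_h&=\frac{2\sqrt2\,m_tv}{e\Lambda^2}
   \left[g_h\,\kappa(\sh)\,s_Wc_W\,C_{tZ}-\frac{C_{tW}-c_WC_{tZ}}{s_W}\right].
   \label{eq:D}
\end{align}
The overall sign of $D_h$ is conventional and does not affect the uncertainties.
The SM couplings are $g_L=s_W^2-\frac12$ and $g_R=s_W^2$ for the electron, and
$g_L^t=\frac12-\frac23s_W^2$ and $g_R^t=-\frac23s_W^2$ for the top quark.
Furthermore,
\begin{equation}
\kappa(\sh)=\frac{1}{s_W^2c_W^2}\,\frac{\sh}{\sh-m_Z^2},\qquad
\delta g_L=-\frac{v^2C_{\varphi Q}^-}{2\Lambda^2},\qquad
\delta g_R=-\frac{v^2C_{\varphi t}}{2\Lambda^2}.
\label{eq:kappa}
\end{equation}
We also use $\delta g_{V,A}=(\delta g_R\pm\delta g_L)/2$.

It is convenient to choose a reference energy $\sh_p$ and to trade the eight
coefficients for $\delta g_V$, $\delta g_A$ and the six form-factor shifts at
that energy,
\begin{equation}
p=(\delta V_L^p,\,\delta A_L^p,\,D_L^p,\,\delta V_R^p,\,\delta A_R^p,\,D_R^p).
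\end{equation}
With $z=\sh/\sh_p$, $\kappa_p=\kappa(\sh_p)$ and $g_R-g_L=\frac12$,
Eqs.~\eqref{eq:VA} and~\eqref{eq:D} become
\begin{equation}
\begin{gathered}
\delta V_h=z\,\delta V_h^p+g_h\,\omega\,\delta g_V,\qquad
\delta A_h=z\,\delta A_h^p+g_h\,\omega\,\delta g_A,\\
D_h=D_h^p+2g_h\,(\kappa/\kappa_p-1)\,(D_R^p-D_L^p).
\end{gathered}
\label{eq:run}
\end{equation}
The energy lever arm is contained in the function
\begin{equation}
\omega(\sh)=\kappa-z\kappa_p=\kappa(\sh)\,\frac{\sh_p-\sh}{\sh_p-m_Z^2}.
\label{eq:omega}
\end{equation}

\section{Blind directions}
\label{sec:blind}

In this section, we determine the directions in coefficient space that leave
the distribution of events unchanged at linear order. These are the null
vectors of the Fisher matrix of the fit.

We write the standard helicity amplitudes~\cite{Schmidt} in a compact form. Let
$\beta=(1-4m_t^2/\sh)^{1/2}$, $\gamma=(1-\beta^2)^{-1/2}$ and, for each $h$,
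\begin{equation}
a=V_h+D_h,\qquad b=\beta A_h,\qquad l=V_h/\gamma+\gamma D_h .
\label{eq:abl}
\end{equation}
The pair is produced with spin projection $\pm1$ and $0$ along the top-quark
direction $\mathbf k$ with amplitudes $a\pm b$ and $l$. Its spin-triplet state
is therefore the vector
\begin{equation}
\psi_h=a\,\epsilon_\perp+l\,(\mathbf k\cdot\epsilon)\,\mathbf k
        +ib\,\mathbf k\times\epsilon ,
\end{equation}
where $\epsilon=(\mathbf x+ih\mathbf y)/\sqrt2$ and $\epsilon_\perp$ is its
part orthogonal to $\mathbf k$. The electron direction in the $\ttbar$ frame is
$\mathbf z=c\,\mathbf k+\sin\theta\,\mathbf r$, with $c=\cos\theta$ and
$\mathbf r$ a unit vector orthogonal to $\mathbf k$.

Both quarks have polarisation $\mathrm{Im}(\psi_h^*\times\psi_h)/|\psi_h|^2$.
In a semi-leptonic event, let $\mathbf n$ be the direction of the charged
lepton in the rest frame of its parent quark, multiplied by the lepton charge.
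This vector has unit spin-analysing power, also at linear order in anomalous
$tWb$ couplings~\cite{GH}. The angular distribution is thus proportional to
$f_h=3\,[\,|\psi_h|^2+\mathbf n\cdot\mathrm{Im}(\psi_h^*\times\psi_h)]$, or
\begin{equation}
\begin{split}
f_h={}&\tfrac32\left[(a^2+b^2)(1+c^2)+4h\,ab\,c+l^2\sin^2\theta\right]\\
&+3\left[h(a^2+b^2)\,c+ab\,(1+c^2)\right]n_k
 +3\left[h\,al+bl\,c\right]\sin\theta\;n_r .
\end{split}
\label{eq:f}
\end{equation}
Its average over $c$ and $\mathbf n$ is $R_h=2a^2+2b^2+l^2$. The unpolarised
cross section is $\pi\alpha^2\beta R/\sh$, with $R=R_L+R_R$. A beam
configuration measures $w_Lf_L+w_Rf_R$ with known weights $w_h>0$. The three
statements below hold for any such weights, including unpolarised beams.

\emph{At one value of $\sh>4m_t^2$, the distribution determines the six form
factors and there are exactly two blind directions.} The seven angular
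functions in Eq.~\eqref{eq:f} are linearly independent, so along a blind
direction each of their coefficients is unchanged. The terms in $1+c^2$ and
$c\,n_k$ give $\delta(a^2+b^2)=0$ for each $h$ separately. The terms in $c$ and
$(1+c^2)n_k$ give $\delta(ab)=0$ for each $h$. In the SM $|V_h|>|A_h|$ above
threshold, so $a^2\neq b^2$ and hence $\delta a=\delta b=0$. The terms in
$\sin^2\theta$ and $\sin\theta\,n_r$ then give
$\sum_hw_hV_h\,\delta l_h=\sum_hh\,w_hV_h\,\delta l_h=0$, so $\delta l_h=0$.
Eq.~\eqref{eq:abl} is invertible for $\beta>0$. Choosing $\sh_p=\sh$, the blind
directions are therefore the plane $p=0$, that is
\begin{equation}
C_{tW}=C_{tZ}=0,\qquad
C_{hj}=-\frac{e^2\Lambda^2}{\sh}\,g_h\,\kappa(\sh)\,\delta g_j\qquad(j=L,R).
\label{eq:plane}
\end{equation}
This is the degeneracy of Refs.~\cite{Durieux:2018tev,Snowmass,DePiccoli}. The
use of the top-quark polarisation in place of polarised beams goes back to
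Ref.~\cite{Janot}.

\emph{If $\sh$ is measured and has a known spectrum that covers an interval
above threshold, there is no blind direction.} By the first statement, the
shifts in Eq.~\eqref{eq:run} must vanish throughout the interval. Taking
$\sh_p$ inside it gives $p=0$. Since $\omega\neq0$ for $\sh\ne\sh_p$, also
$\delta g_V=\delta g_A=0$.

The spectrum is, however, affected by beamstrahlung and by the energy
dependence of the efficiency. The next statement shows that little is lost if
nothing is known about it.

\emph{If the spectrum is an arbitrary unknown function on that interval, there
is exactly one blind direction. It multiplies all amplitudes by $1+\eta\sh$,
with $\eta$ a constant, and is removed by the normalisation of the rate at a
single energy.} A direction is now blind if it changes the distribution by a
factor $1+2\rho(\sh)$. A rescaling of all form factors by $1+\rho$ has this
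effect. By the first statement no other variation does, so
\begin{equation}
\delta V_h=\rho V_h,\qquad \delta A_h=\rho A_h,\qquad D_h=0 .
\end{equation}
In the SM $A_h=-g_h\kappa/4$, while $\delta A_h$ is a combination of $\kappa$
and $\sh$. Since $\sh/\kappa$ is a polynomial of first degree in $\sh$, $\rho$
is a polynomial of degree at most one. The equation for $\delta V_h$ then
equates two rational functions on an interval, and so holds for all $\sh$. At
$\sh=0$ one has $\delta V_h=0$ and $V_h=-\frac23$. Hence $\rho(0)=0$ and
$\rho=\eta\sh$. Conversely, the identity
$\sh\kappa=\sh/(s_W^2c_W^2)+m_Z^2\kappa$ shows that this rescaling is produced
by
\begin{equation}
\delta g_j=\eta\,m_Z^2\,g_j^t,\qquad
C_{hj}=\eta\,e^2\Lambda^2\left(-\frac23+\frac{g_hg_j^t}{s_W^2c_W^2}\right),
\label{eq:eta}
\end{equation}
and by the second statement no other coefficients produce it.

\section{Observables}
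\label{sec:obs}

In this section, we construct eight observables that determine the eight
coefficients without using the shape of the radiative tail.

We consider an integrated luminosity $L_\text{int}$ at the nominal energy
$\sqrt s$, shared equally between two opposite-sign polarisation
configurations. Events are labelled $\lambda=+1$ if the electron beam is mostly
left-handed and $\lambda=-1$ otherwise. For beam polarisations of magnitude
$P_\mp$, the effective polarisation is $P=(P_-+P_+)/(1+P_-P_+)$. At
leading-logarithmic accuracy ISR is collinear and conserves helicity. With
$y=\sh/s$ and $x=1-y$, the density of selected events is
\begin{equation}
dN_\lambda=N_0\,d\mu\,\frac{dc}{2}\frac{d\Omega_{\mathbf n}}{4\pi}
  \sum_h\frac{1-h\lambda P}{2}\,f_h,\qquad
d\mu=H(y)\,\frac{\beta}{y}\,dy .
\label{eq:dN}
\end{equation}
Here $N_0=\varepsilon L_\text{int}(1+P_-P_+)\,\pi\alpha^2/s$, $\varepsilon$ is
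the overall efficiency, and the radiator is~\cite{KF}
\begin{equation}
H=\beta_e\Big(1+\frac34\beta_e\Big)x^{\beta_e-1}-\frac{\beta_e}{2}(1+y),\qquad
\beta_e=\frac{2\alpha(0)}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big).
\end{equation}
Each observable is a sum of a weight over events. For Poisson statistics, sums
with weights $\phi$ and $\phi'$ have covariance $\sum_\lambda\int
\phi\phi'\,dN_\lambda$, which we evaluate in the SM. The events are divided
into a peak, $y>0.9$, and a tail, $y<0.9$. The two samples are statistically
independent.

In the peak we use the functions $O=(1,\,c,\,\sin\theta\,n_r)$ and form the six
sums
\begin{equation}
X_h=\sum_\text{peak}\frac12\Big(1-\frac{h\lambda}{P}\Big)\,O .
\end{equation}
The prefactor projects Eq.~\eqref{eq:dN} onto $f_h$. The variance of $y$ in the
peak is only $4\times10^{-4}$, so we evaluate smooth functions at the mean
value $y_p$ and set $\sh_p=y_ps$. With $\mu_p=\int_\text{peak}d\mu$, the
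expectation value of $X_h$ is $N_0\mu_pM_h$, where Eq.~\eqref{eq:f} gives
\begin{equation}
M_h=\big(R_h,\;F_h,\;\tfrac23h\,al\big),\qquad F_h=2h\,ab .
\end{equation}
The derivative of $M_h$ with respect to $(V_h,A_h,D_h)$, at the SM point, is
\begin{equation}
J_h=\begin{pmatrix}
2(3-\beta^2)V_h&4\beta^2A_h&6V_h\\
2h\beta A_h&2h\beta V_h&2h\beta A_h\\
\frac43hV_h/\gamma&0&\frac23h(\gamma+1/\gamma)V_h
\end{pmatrix}.
\label{eq:J}
\end{equation}
The angular average of $OO^Tf_h$ is a symmetric matrix $S_h$. Its first row is
$M_h$ and its other entries are
\begin{equation}
S_h^{22}=\frac{4a^2+4b^2+l^2}{5},\qquad
S_h^{23}=\frac{2bl}{15},\qquad
S_h^{33}=\frac{R_h-S_h^{22}}{3}.
\end{equation}
Summing the products of weights over $\lambda$, we find that the peak determines
$p$ with covariance $U/(N_0\mu_p)$, where the $3\times3$ blocks of $U$ are
\begin{equation}
U_{hh'}=J_h^{-1}\left[\delta_{hh'}S_h+hh'\,\frac{1-P^2}{4P^2}\,(S_L+S_R)\right]
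        \big(J_{h'}^{-1}\big)^T .
\label{eq:U}
\end{equation}

The tail has to supply $\delta g_V$ and $\delta g_A$. Since $g_L\simeq-g_R$, the
first shifts the left- and right-handed rates in opposite directions, while the
second shifts both forward-backward asymmetries in the same direction. The two
effects grow approximately as $x$ and $x\beta$. We therefore use
\begin{equation}
T_1=\sum_\text{tail}x\,\Big(\frac\lambda P-\ALR(y)\Big),\qquad
T_2=\sum_\text{tail}x\,\beta\,\big(c-\bar c(y)\big),
\label{eq:T}
\end{equation}
where $\ALR=(R_L-R_R)/R$ and $\bar c=(F_L+F_R)/R$ are the SM left-right
asymmetry and mean polar-angle cosine at the energy of the event. In the SM
both sums have zero expectation value for any function $H$. An error in the
radiator, in the luminosity spectrum or in the efficiency cannot generate a
signal in them, provided that it depends on $y$ only.

At linear order, Eq.~\eqref{eq:dN} gives the expectation values
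\begin{equation}
\begin{split}
\langle T_1\rangle&=N_0\int_\text{tail}d\mu\;x\,
   \big[(1-\ALR)\,\delta R_L-(1+\ALR)\,\delta R_R\big],\\
\langle T_2\rangle&=N_0\int_\text{tail}d\mu\;x\beta\,
   \sum_h\big[\delta F_h-\bar c\,\delta R_h\big].
\end{split}
\label{eq:ET}
\end{equation}
Inserting the first two rows of Eq.~\eqref{eq:J} and the shifts of
Eq.~\eqref{eq:run} defines a $2\times2$ matrix $B$ and a $2\times6$ matrix $K$
through
\begin{equation}
\langle T\rangle=N_0\,(B\,\delta g+K\,p),\qquad \delta g=(\delta g_V,\delta g_A).
\label{eq:BK}
\end{equation}
The covariance of $T$ is $N_0Q$, with
\begin{equation}
\begin{split}
Q_{11}&=\int_\text{tail}d\mu\;x^2R\,(P^{-2}-\ALR^2),\\
Q_{22}&=\int_\text{tail}d\mu\;x^2\beta^2\,(S_L^{22}+S_R^{22}-R\,\bar c^{\,2}),\\
Q_{12}&=\int_\text{tail}d\mu\;x^2\beta\,(F_L-F_R-R\,\ALR\,\bar c).
\end{split}
\label{eq:Q}
\end{equation}
We estimate $\delta g$ as $B^{-1}(T/N_0-Kp)$, with $p$ taken from the peak. Then
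\begin{equation}
\mathrm{cov}(\delta g)=\frac1{N_0}B^{-1}\Big[Q+\frac{KUK^T}{\mu_p}\Big]
   \big(B^{-1}\big)^T,\qquad
\mathrm{cov}(\delta g,p)=-\frac{B^{-1}KU}{N_0\mu_p}.
\label{eq:cov}
\end{equation}
The Wilson coefficients follow by inverting Eqs.~\eqref{eq:VA}--\eqref{eq:kappa}
at $\sh_p$. These estimators are unbiased at linear order whatever the values
of the other coefficients, so their standard deviations are marginalised
uncertainties. An optimal analysis of Eq.~\eqref{eq:dN} can only reduce them.

\section{Prospects for linear colliders}
\label{sec:results}

In this section, we evaluate Eq.~\eqref{eq:cov} for two scenarios. ILC500 has
4~\iab{} at 500~GeV~\cite{Snowmass} and LCF550 has 8~\iab{} at
550~GeV~\cite{Armadillo}. In both, $(P_-,P_+)=(80\%,30\%)$. The inputs and the
intermediate matrices are listed in Apps.~\ref{app:inputs} and~\ref{app:cov}.

We take $\varepsilon=10\%$, including branching fractions, for both samples.
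This choice can be checked against the ILC500 input of Ref.~\cite{Snowmass}.
Without radiation, the two polarised rates of Eq.~\eqref{eq:dN} alone give
individual uncertainties of 0.035, 0.037, 0.00076 and 0.00087 on
$C_{\varphi Q}^-$, $C_{\varphi t}$, $C_{tW}$ and $C_{tZ}$. The values quoted
there for optimal observables are 0.032, 0.032, 0.0007 and 0.0008. For
comparison, the semi-leptonic signal selected in the detector-level study of
Ref.~\cite{DePiccoli} amounts to 12\% of all pairs.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c||c|c|c||c|c|c||c|}
\hline
&\multicolumn{3}{c||}{ILC500}&\multicolumn{3}{c||}{LCF550}&FCC-ee\\ \hline
&no ISR&\multicolumn{2}{c||}{this work}&no ISR, with 350 GeV
&\multicolumn{2}{c||}{this work}&Ref.~\cite{Snowmass}\\
&$\ttbar$&$\ttbar$&$\ttbar+b\bar b$&$\ttbar$&$\ttbar$&$\ttbar+b\bar b$&$\ttbar$\\
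\hline
$C_{\varphi Q}^-$&$\infty$&0.59  &0.37  &$\ge0.81$  &0.34  &0.23  &10.9\\
$C_{\varphi t}$  &$\infty$&0.54  &0.37  &$\ge0.81$  &0.30  &0.23  &10.9\\
$C_{lQ}^-$       &$\infty$&0.012 &0.0082&$\ge0.0124$&0.0056&0.0041&0.381\\
$C_{eQ}$         &$\infty$&0.010 &0.0020&$\ge0.0106$&0.0048&0.0018&0.365\\
$C_{lt}$         &$\infty$&0.011 &0.0072&$\ge0.0124$&0.0050&0.0038&0.384\\
$C_{et}$         &$\infty$&0.0095&0.0082&$\ge0.0106$&0.0044&0.0039&0.358\\
\hline
$C_{tW}$         &--      &0.024 &0.024 &--         &0.013 &0.013 &0.042\\
$C_{tZ}$         &--      &0.028 &0.027 &--         &0.015 &0.014 &0.117\\
\hline
\end{tabular}}
\caption{Marginalised one-standard-deviation uncertainties on $C_i/\Lambda^2$,
in TeV$^{-2}$, in the eight-parameter fit. The columns labelled ``this work''
use $\ttbar$ data at one beam energy only. The $b\bar b$ input is an external
constraint $\Delta C_{eQ}=0.002$. The lower limits are derived in
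Sec.~\ref{sec:threshold} and hold for any choice of observables. The dipole
coefficients do not take part in the blind directions, and no limit is derived
for them.}
\label{tab:results}
\end{table}

The results are shown in Table~\ref{tab:results}. The tail holds about one
event in six, that is $4\times10^4$ selected events at ILC500 and $9\times10^4$
at LCF550. This is enough to close the fit. The four-fermion operators, which a
monochromatic run leaves unbounded, are probed up to scales
$\Lambda/\sqrt{\Delta C}$ of 9--10~TeV at ILC500 and 13--15~TeV at LCF550. The
global FCC-ee fit of Ref.~\cite{DePiccoli} reaches up to 5~TeV.

Bottom-quark production is also sensitive to
$C_{eQ}$~\cite{Durieux:2018tev,Snowmass}. It removes one direction of the plane
in Eq.~\eqref{eq:plane}, but not the one involving $C_{\varphi t}$, $C_{lt}$
and $C_{et}$. We include it as a Gaussian constraint $\Delta C_{eQ}=0.002$,
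which is conservative according to the estimate in App.~\ref{app:inputs}. The
95\% bounds on $|C_{\varphi t}|$ become 0.73 at ILC500 and 0.46 at LCF550.

In the tree-level fits of Refs.~\cite{Snowmass,Cornet}, only hadron-collider
data can constrain this last direction before a second energy is added. The
present 95\% intervals on $C_{\varphi t}$ are $[-10.1,2.0]$ in the global fit
and $[-2.1,2.3]$ in the individual one, and the HL-LHC is expected to reduce
them by a factor two to four~\cite{Cornet}. This corresponds to half-widths of
1.5--3.0 and 0.55--1.1. The ILC500 result is two to four times tighter than the
first range and comparable to the second. The marginalised LCF550 result lies
below both.

We have not repeated the complete fit with hadron-collider data. Nor do we
compare with fits that include renormalisation-group effects~\cite{Armadillo},
where other processes constrain these coefficients indirectly. The radiative
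events provide additional information for both. A run at 1~TeV remains more
powerful: it brings $\Delta C_{\varphi t}$ to 0.076 and the four-fermion
uncertainties to $(4\text{--}5)\times10^{-4}$~\cite{Snowmass}.

\section{Comparison with a run near threshold}
\label{sec:threshold}

The LCF scenario of Ref.~\cite{Armadillo} includes 0.2~\iab{} at 350~GeV, which
also lifts the degeneracy. In this section, we bound the precision of any
analysis that treats the 350 and 550~GeV runs as monochromatic. We use the same
on-shell tree-level amplitudes and uniform efficiency as above.

Marginalised uncertainties cannot increase when the parameter space is
restricted. We may therefore restrict it to the plane of Eq.~\eqref{eq:plane}
at 550~GeV. On this plane the 550~GeV run carries no information and the
top-quark decay is that of the SM.

The information in the 350~GeV run is limited by the argument that underlies the
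quantum Cram\'er--Rao bound~\cite{BC}. The density of any set of measured
quantities $\xi$ has the form
$n(\xi)=\sum_hw_h\langle\psi_h|E(\xi)|\psi_h\rangle$. The scalar product
includes the integral over the production angle. The operators $E(\xi)\ge0$
describe the decays and the detector, and integrate to $\varepsilon$ times the
identity. Since
$\delta n=2\,\mathrm{Re}\sum_hw_h\langle\psi_h|E|\delta\psi_h\rangle$, the
Cauchy--Schwarz inequality gives
\begin{equation}
\frac{(\delta n)^2}{n}\le4\sum_hw_h\langle\delta\psi_h|E(\xi)|\delta\psi_h\rangle .
\end{equation}
We integrate over $\xi$, add the two beam configurations and use
Eq.~\eqref{eq:run} with $p=0$. For $N$ selected events, the Fisher information
obeys
\begin{equation}
I\le\frac{4N\,(g_L^2+g_R^2)\,\omega^2}{R}
   \left[(3-\beta^2)\,\delta g_V^2+2\beta^2\,\delta g_A^2\right].
\label{eq:floor}
\end{equation}

At 350~GeV, $\beta^2=0.02837$, $R=2.871$ and $\omega=3.695$. To allow for the
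threshold enhancement we normalise the unpolarised cross section to 0.5~pb, the
value used at both 345 and 365~GeV in Ref.~\cite{DePiccoli}, instead of the
Born value of 0.29~pb. Then $N=12\,400$ and
\begin{equation}
I\le\Big(\frac{\delta g_V}{0.00337}\Big)^2+\Big(\frac{\delta g_A}{0.0244}\Big)^2 .
\label{eq:floornum}
\end{equation}
It follows that the uncertainties on $\delta g_{R,L}=\delta g_V\pm\delta g_A$
are at least 0.0246, and those on $C_{\varphi t}$ and $C_{\varphi Q}^-$ at
least 0.81. Eq.~\eqref{eq:plane} gives the other limits in
Table~\ref{tab:results}.

The 550~GeV run alone, with its radiative events, is a factor 2.2 to 2.7 below
these limits for all six coefficients. An ideal monochromatic analysis would
need at least 1.4~\iab{} at 350~GeV to match it on $C_{\varphi t}$. The main
reason is the factor $\beta^2$ in Eq.~\eqref{eq:floor}: the axial coupling is
almost invisible at threshold, while most radiative events lie well above it.

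The gain is smaller when bottom-quark data are included, since the axial
information is then less important. The constraint on $C_{eQ}$ adds
$(\delta g_V-\delta g_A)^2/0.00461^2$ to Eq.~\eqref{eq:floornum}, and the limit
becomes $\Delta C_{\varphi t}\ge0.26$. The peak observables together with the
left-right asymmetry at 350~GeV reach 0.34. Adding $T_1$ and $T_2$ gives 0.21,
again below the limit.

\section{Experimental and theoretical requirements}

The uncertainties above are statistical, like those of the $\ttbar$ inputs they
are compared with. Here we give estimates of the requirements for reaching
them. They do not replace a detector study.

The photon does not have to be detected. For a semi-leptonic event with a
photon lost along the beam, there are four unknown momentum components, four
conservation laws and four mass constraints. Kinematic fits with such a photon
have been demonstrated for four-jet events at the ILC~\cite{Beckmann}. The
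standard deviation of $x$ at LCF550 is about 0.12. A Gaussian resolution $r$ on
$x$ dilutes the measurement of a slope by roughly $(1+r^2/0.12^2)^{1/2}$. This
is a loss of about 5\% for $r=0.04$, or 11~GeV on the photon energy.
Non-Gaussian migrations from the peak, and the efficiency in the tail, remain
to be evaluated.

An error in the normalisation of the peak moves the result along the direction
of Eq.~\eqref{eq:eta}. An error of 1\% corresponds to $\eta\sh_p=0.005$. It
changes $C_{\varphi Q}^-$ and $C_{\varphi t}$ by at most 0.002. It changes the
four-fermion coefficients by at most 0.0024 at ILC500 and 0.0020 at LCF550.

At LCF550, $T_1$ and $T_2$ measure the weighted averages of $\ALR$ and $\bar c$
in the tail to 0.004 and 0.002. The differences of these quantities between the
tail and the peak must be predicted more precisely than this. The reference
functions in Eq.~\eqref{eq:T} will therefore have to include QCD and
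electroweak corrections, wide-angle photons, single top-quark production, and
any correlation between energy loss and beam depolarisation. These effects are
not computed here.

The method is much less effective at FCC-ee, where radiation at 365~GeV is
limited to $x\lesssim0.11$. For a constant cross section over this range the
radiator gives $\langle x^2\rangle\simeq6\times10^{-4}$. With the luminosities
and cross sections of Ref.~\cite{DePiccoli}, the sum of $x^2$ over the 365~GeV
events is about half of that over the threshold runs. This suggests a gain of
order 20\% along the degenerate directions, in line with the caution expressed
in that reference.

\section{Conclusion}

A second beam energy is not needed to close the SMEFT fit of
$e^+e^-\to\ttbar$. Once the invariant mass of the pair is measured, one run
determines all eight CP-even coefficients. This remains true for an unknown
energy spectrum, provided that the rate is normalised at one point. Two
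observables in the radiative tail, a left-right asymmetry and a mean polar
angle, are enough to remove the two blind directions.

At the 500~GeV stage of the ILC, the six coefficients that a monochromatic run
leaves unbounded are measured to 0.54--0.59~TeV$^{-2}$ for the two-fermion
operators and about 0.01~TeV$^{-2}$ for the four-fermion ones. At the 550~GeV
LCF the uncertainties are 0.30--0.34 and about 0.005~TeV$^{-2}$. They are more
than a factor two below the limit of any monochromatic $\ttbar$ analysis of
that programme, and require no additional running time. A detector-level study
with higher-order predictions is needed to establish how much of this
statistical precision can be retained.

\appendix

\section{Appendix: Inputs of the calculation}
\label{app:inputs}

We use $m_t=172.5$~GeV, $m_Z=91.19$~GeV, $v=246$~GeV, $s_W^2=0.231$,
$\alpha=e^2/4\pi=1/128$ and $\alpha(0)=1/137.04$. The effective polarisation is
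$P=0.8871$, and the SM form factors are $V_h=-\frac23+0.096\,g_h\kappa$ and
$A_h=-\frac14g_h\kappa$. The parameters of the peak are given in
Table~\ref{tab:peak}.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$N_0$&$\beta_e$&$y_p$&$\beta^2$&$\kappa_p$&$\mu_p$\\ \hline
ILC500&$1.481\times10^5$&0.1235&0.9896&0.5189&5.825&0.5897\\
LCF550&$2.448\times10^5$&0.1244&0.9895&0.6024&5.790&0.6344\\ \hline
\end{tabular}
\caption{Normalisation and parameters of the peak sample.}
\label{tab:peak}
\end{table}

In the tail we integrate over $\beta$, with
$d\mu=2H\beta^2d\beta/(1-\beta^2)$, up to the value $\beta_c$ at $y=0.9$. The
integrands of Eqs.~\eqref{eq:ET} and~\eqref{eq:Q} are smooth, even in $\beta$
and vanish at $\beta=0$. The seven-point Gauss--Legendre rule on
$[-\beta_c,\beta_c]$ thus reduces to the three nodes of Table~\ref{tab:nodes}.
As a test, for $H=1$ the rule reproduces
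$\int d\mu=2(\mathrm{artanh}\,\beta_c-\beta_c)$ to one part in $10^4$.

\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
&$\beta^2$&$y$&$\mu_i$&$\omega$&$R$&$\ALR$&$\bar c$\\ \hline
      &0.0776&0.5161&0.007113&2.979&2.850&0.4037&0.1012\\
ILC500&0.2590&0.6425&0.03100 &2.155&2.771&0.3898&0.1876\\
      &0.4243&0.8270&0.06748 &0.997&2.695&0.3774&0.2438\\ \hline
      &0.0927&0.4337&0.007878&3.473&2.844&0.4025&0.1108\\
LCF550&0.3095&0.5698&0.03518 &2.580&2.748&0.3860&0.2060\\
      &0.5070&0.7981&0.08794 &1.160&2.656&0.3713&0.2688\\ \hline
\end{tabular}
\caption{Nodes and weights for the tail integrals,
$\int\phi\,d\mu\simeq\sum_i\mu_i\,\phi(y_i)$.}
\label{tab:nodes}
\end{table}

The constraint on $C_{eQ}$ can be estimated from the ILC $b\bar b$ inputs of
Ref.~\cite{Snowmass}. With mostly right-handed electrons, the combination
$\sigma_b(1-\frac43A_\text{FB}^b)$ is dominated by the square of the $e_Rb_L$
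amplitude,
$\frac13+g_R\kappa\,(g_L^b+\delta g_L^b)+sC_{eQ}/(e^2\Lambda^2)$. In the SM this
amplitude is $-0.30$ at 250~GeV and $-0.24$ at 500~GeV. The quoted
uncertainties, 0.0020 and 0.0027 on $A_\text{FB}^b$ and 0.2\% on $\sigma_b$,
determine it to about 0.0009 and 0.0012. Eliminating $\delta g_L^b$ between the
two energies gives $\Delta C_{eQ}\simeq0.0007$. The value 0.002 used in the
text is almost three times larger.

\section{Appendix: Response and covariance matrices}
\label{app:cov}

For ILC500, Eqs.~\eqref{eq:U}, \eqref{eq:BK} and~\eqref{eq:Q} give
{\small
\begin{gather*}
10^3B=\begin{pmatrix}76.83&2.078\\-1.624&-7.168\end{pmatrix},\qquad
10^3Q=\begin{pmatrix}23.69&-0.214\\-0.214&1.704\end{pmatrix},\\
10^3K=\begin{pmatrix}-50.48&6.017&-80.57&74.33&11.55&118.17\\
4.997&8.731&8.404&2.278&-5.445&4.138\end{pmatrix},\\
U=\begin{pmatrix}
10.473&1.099&-8.368&1.290&-0.133&-1.080\\
1.099&0.655&-0.843&0.053&0.073&-0.056\\
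-8.368&-0.843&6.765&-1.145&0.127&0.944\\
1.290&0.053&-1.145&15.883&-2.384&-12.404\\
-0.133&0.073&0.127&-2.384&1.021&1.797\\
-1.080&-0.056&0.944&-12.404&1.797&9.779
\end{pmatrix}.
\end{gather*}}%
For LCF550 they give
{\small
\begin{gather*}
10^3B=\begin{pmatrix}123.61&4.068\\-3.168&-13.96\end{pmatrix},\qquad
10^3Q=\begin{pmatrix}38.82&-0.413\\-0.413&3.341\end{pmatrix},\\
10^3K=\begin{pmatrix}-65.87&9.970&-115.84&95.93&18.87&168.19\\
7.903&13.90&14.87&3.570&-8.582&7.407\end{pmatrix},\\
U=\begin{pmatrix}
5.850&0.737&-4.429&0.683&-0.079&-0.559\\
0.737&0.558&-0.525&0.024&0.065&-0.031\\
-4.429&-0.525&3.429&-0.604&0.078&0.479\\
0.683&0.024&-0.604&8.996&-1.640&-6.601\\
-0.079&0.065&0.078&-1.640&0.877&1.140\\
-0.559&-0.031&0.479&-6.601&1.140&4.933
\end{pmatrix}.
\end{gather*}}%
In both cases $B\,\delta g+Kp$ vanishes, within rounding, along the direction of
Eq.~\eqref{eq:eta}, as required by Sec.~\ref{sec:blind}.

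Inserting these matrices in Eq.~\eqref{eq:cov}, the covariance of
$(\delta g_L,\delta g_R)$ is
\begin{equation}
\frac1{N_0}\begin{pmatrix}46.8&-29.6\\-29.6&39.0\end{pmatrix}
\ \text{for ILC500},\qquad
\frac1{N_0}\begin{pmatrix}25.3&-15.0\\-15.0&20.5\end{pmatrix}
\ \text{for LCF550}.
\end{equation}
The bottom-quark constraint multiplies the variance of $C_i$ by
$1-\rho_i^2/[1+(0.002/\Delta C_{eQ})^2]$. Here $\Delta C_{eQ}$ and the
correlation $\rho_i$ between $C_i$ and $C_{eQ}$ are those of the $\ttbar$ fit.
The correlations are listed in Table~\ref{tab:corr}.

\begin{table}[h!]
\centering
\begin{tabular}{|c|ccccccc|}
\hline
&$C_{\varphi Q}^-$&$C_{\varphi t}$&$C_{tW}$&$C_{tZ}$&$C_{lQ}^-$&$C_{lt}$&$C_{et}$\\
\hline
ILC500&0.798&$-0.735$&$-0.103$&$-0.225$&$-0.729$&0.749&$-0.517$\\
LCF550&0.790&$-0.692$&$-0.112$&$-0.231$&$-0.726$&0.701&$-0.485$\\ \hline
\end{tabular}
\caption{Correlations with $C_{eQ}$ in the fit to $\ttbar$ data.}
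\label{tab:corr}
\end{table}

The left-right asymmetry at 350~GeV, used in Sec.~\ref{sec:threshold}, is
measured with variance $(P^{-2}-\ALR^2)/N=1.105/N$. In terms of the LCF550
parameters, its shift is
\begin{equation}
\delta\ALR=2.312\,\delta g_V+0.007\,\delta g_A
+(-0.413,\,0.004,\,-1.073,\,0.635,\,0.008,\,1.622)\cdot p .
\end{equation}

\end{document}
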